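# Cocompact domains of discontinuity beyond Δ-Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich, Leeb and Porti construct cocompact domains of discontinuity in flag manifolds from Anosov representations and balanced ideals. Stecker proved a converse for Δ-Anosov representations. We prove it under much weaker assumptions. Up to a few exceptions in low rank, it holds for every representation of a virtually free group, and for every representation of a surface group whose image contains a loxodromic element. In these cases the existence of a domain forces the representation to be Anosov. For arbitrary hyperbolic groups we treat θ-Anosov representations under an explicit dimension bound, and we characterize the domains of Kapovich, Leeb and Porti topologically. We also give an Anosov representation for which the converse fails.

## 1 Introduction

Let $\Gamma$ be a non-elementary word hyperbolic group and $\rho\colon\Gamma\to G$ a representation into a connected semi-simple Lie group with finite center. Then $\Gamma$ acts on the flag manifolds $\mathcal F_\eta$ of $G$, which are indexed by the non-empty subsets $\eta$ of the set $\Delta$ of simple restricted roots.

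**Definition 1.1.** A *domain of discontinuity* is an invariant open set $\Omega\subset\mathcal F_\eta$ on which $\Gamma$ acts properly. It is *cocompact* if $\Gamma\backslash\Omega$ is compact.

Extending work of Guichard and Wienhard [GW], Kapovich, Leeb and Porti [KLP18] found a general source of such domains. Suppose that $\rho$ is $\theta$-Anosov with limit map $\xi$, and that $I$ is a balanced ideal in the finite set $W_{\theta,\eta}$ of relative positions (see Section 2). Then
$$\Omega_{\rho,I}=\mathcal F_\eta\setminus\bigcup_{x\in\partial_\infty\Gamma}\operatorname{Th}_I(\xi(x))$$
is a cocompact domain of discontinuity. Here $\operatorname{Th}_I(\ell)$ consists of the flags whose position relative to $\ell$ lies in $I$.

Stecker [St] proved two converse statements, both for $\Delta$-Anosov representations.

- **(S1)** The lift to $\mathcal F_\Delta$ of a cocompact domain is a union of components of some $\Omega_{\rho,I}$.
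- **(S2)** If $\dim\partial_\infty\Gamma\le\operatorname{mbic}(G)-2$, the non-empty cocompact domains correspond bijectively to the balanced ideals.

The number $\operatorname{mbic}(G)$ depends only on $G$. For example, $\operatorname{mbic}(\mathrm{SL}(n,\mathbb R))=\lfloor (n+1)/2\rfloor$.

Stecker's proofs go through a classification of maximal domains. He shows that this classification fails for general Anosov representations, and leaves open what happens to the cocompact domains [St, §3.6]. Maximal domains were studied further in [CS] and [CLSS]. To our knowledge, (S1) and (S2) have remained the best results on the cocompact ones.

For any representation let $\theta(\rho)\subset\Delta$ be the largest set for which $\rho$ is Anosov. If $\rho$ is not Anosov, we put $\theta(\rho)=\varnothing$, and then there are no balanced ideals in $W_{\theta(\rho),\eta}$.

**Theorem 1.2.** *Assume one of the following.*

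1. *$\Gamma$ is virtually free and $\operatorname{mbic}(G)\ge2$.*
2. *$\Gamma$ is virtually a closed surface group, $\operatorname{mbic}(G)\ge3$, and $\rho(\Gamma)$ contains a loxodromic element.*
3. *$\rho$ is $\theta$-Anosov and $\dim\partial_\infty\Gamma\le\operatorname{mbic}_{\theta,\eta}(G)-2$.*

*Then $I\mapsto\Omega_{\rho,I}$ is a bijection from the balanced ideals in $W_{\theta(\rho),\eta}$ to the non-empty cocompact domains of discontinuity in $\mathcal F_\eta$.*

In the first two cases $\rho$ is not assumed to be Anosov. This is part of the conclusion as soon as a non-empty cocompact domain exists. The bounds in these cases are exactly those of (S2), and they cannot be lowered (Section 3.6). The first excludes only factors locally isomorphic to $\mathrm{SL}(2,\mathbb R)$. The second also excludes $\mathrm{SL}(2,\mathbb C)$, $\mathrm{SL}(3,\mathbb R)$, $\mathrm{SL}(4,\mathbb R)$ and $\mathrm{Sp}(4,\mathbb R)$. Loxodromic elements exist if $\rho$ is Zariski dense [BL] or $\Delta$-Anosov. The first case is a higher rank relative of Maskit's characterization of Schottky groups [Ma].

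The number $\operatorname{mbic}_{\theta,\eta}(G)$ is defined in Section 3.4. It satisfies $\operatorname{mbic}_{\Delta,\eta}(G)\ge\operatorname{mbic}(G)$, so the third case contains (S2).

All three cases rest on a characterization that needs no assumption on $\Gamma$, $G$ or $\rho$ beyond the standing ones.

**Theorem 1.3.** *For a non-empty cocompact domain of discontinuity $\Omega\subset\mathcal F_\eta$ the following are equivalent.*

1. *$\rho$ is $\theta$-Anosov for some $\theta$, and $\Omega=\Omega_{\rho,I}$ for a balanced ideal $I\subset W_{\theta,\eta}$.*
2. *There is a continuous equivariant map $b\colon\mathcal F_\eta\setminus\Omega\to\partial_\infty\Gamma$ such that $b(p)=x$ whenever $p=\lim\rho(\gamma_n)q_n$ with $\gamma_n\to x$ and $(q_n)$ in a compact subset of $\Omega$.*

Statement (S1) does not hold for all Anosov representations: Section 3.6 gives a counterexample in $\mathrm{PSL}(2,\mathbb R)\times\mathrm{PSL}(2,\mathbb C)$. It does extend in the following way, where $\mu$ is the Cartan projection.

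**Theorem 1.4.** *Let $\rho$ be $\theta$-Anosov, and assume that $\alpha\circ\mu$ is bounded on $\rho(\Gamma)$ for all $\alpha\in\Delta\setminus\theta$. Then the lift to $\mathcal F_\Delta$ of any cocompact domain of discontinuity is a union of components of $\Omega_{\rho,I}$, for a balanced ideal $I\subset W_{\theta,\Delta}$.*

Besides $\theta=\Delta$, this covers convex cocompact subgroups of rank one subgroups of $G$.

For projective spaces, Theorem 1.2 takes a simple form.

**Corollary 1.5.** *Let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $\rho\colon\Gamma\to\mathrm{SL}(n,\mathbb K)$ with $n\ge3$. Assume one of the following.*

1. *$\Gamma$ is virtually free.*
2. *$\Gamma$ is a closed surface group, $\rho(\Gamma)$ contains a loxodromic element, and $n\ge5$ if $\mathbb K=\mathbb R$.*
3. *$\rho$ is $\{\alpha_k,\alpha_{n-k}\}$-Anosov for some $k\le n/2$ with $k\dim_{\mathbb R}\mathbb K\ge\dim\partial_\infty\Gamma+2$.*

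*Then $\mathbb P(\mathbb K^n)$ contains a non-empty cocompact domain of discontinuity if and only if $n$ is even and $\rho$ is $\{\alpha_{n/2}\}$-Anosov. This domain is unique.*

The parity condition is the one Cano found for complex Schottky groups [Ca].

**Remark 1.6.** The natural conjecture is that the conclusion of Theorem 1.2 holds for every representation once $\dim\partial_\infty\Gamma\le\operatorname{mbic}(G)-2$. We prove this completely only in dimension $0$. We also do not know whether (S1) holds for all Anosov representations into simple groups.

## 2 Flag manifolds and Anosov representations

Fix a maximal compact subgroup $K$, a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, a Cartan subspace $\mathfrak a\subset\mathfrak p$ and simple roots $\Delta$. Let $W$ be the Weyl group, $w_0$ its longest element and $\iota$ the opposition involution. Let $B=MAN$ be the minimal parabolic subgroup and $N^-=w_0Nw_0^{-1}$. An element of $G$ is *loxodromic* if it is conjugate to $m\exp H$ with $m\in M$ and $\alpha(H)>0$ for all $\alpha\in\Delta$.

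For $\theta\subset\Delta$ put $\mathfrak a_\theta=\bigcap_{\alpha\notin\theta}\ker\alpha$ and $L_\theta=Z_G(\mathfrak a_\theta)$. Let $P_\theta=L_\theta U_\theta\supset B$ and $P_\theta^-=L_\theta U_\theta^-$ be the corresponding opposite parabolic subgroups. The group $M$ meets every component of $L_\theta$. We write $\mathcal F_\theta=G/P_\theta$ and $\mathcal F=\mathcal F_\Delta=G/B$.

The set $W_{\theta,\eta}=\langle\Delta\setminus\theta\rangle\backslash W/\langle\Delta\setminus\eta\rangle$ indexes the orbits $C_w=P_\theta wP_\eta\subset\mathcal F_\eta$. Inclusion of their closures defines the Bruhat order. For $\ell=gP_\theta$ we put $C_w(\ell)=gC_w$ and $\operatorname{Th}_I(\ell)=\bigcup_{w\in I}C_w(\ell)$.

Now let $\iota(\theta)=\theta$. Then $w_0$ acts on $W_{\theta,\eta}$ from the left and reverses the order. Flags $\ell,\ell'\in\mathcal F_\theta$ are *transverse* if $\ell'\in C_{w_0}(\ell)$. An *ideal* is a downward closed subset $I\subset W_{\theta,\eta}$. It is *fat* if $I\cup w_0I$ is everything, *slim* if $I\cap w_0I=\varnothing$, and *balanced* if it is both. We identify ideals with their preimages in $W$.

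In $\mathcal F$ we have the Schubert varieties
$$X_w=\overline{NwB},\qquad X^w=\overline{N^-wB}=w_0X_{w_0w},\qquad X_J=\bigcup_{w\in J}X_w .$$
The codimension of $X^w$ is $\dim X_w$. Stecker's invariant is
$$\operatorname{mbic}(G)=\min\{\dim X_w\mid w\not\le w_0w\}.$$

**Lemma 2.1.** *For an ideal $J\subset W$ and $w\in W$ the following are equivalent: $w\in J$; $X_J$ meets $X^w$; $X_J$ meets every translate of $X^w$.*

*Proof.* The set $X_J\cap X^w$ is closed and $A$-invariant. If it is non-empty, it contains a point $uB$, and then $w\le u\in J$. Conversely, if $w\in J$ then $wB\in X_J\cap w_0X_{w_0w}$. So $X_J$ meets $gX_{w_0w}$ for all $g$ in the dense set $Bw_0B$, and by compactness for all $g\in G$. ∎

In particular, $J$ is determined by any translate of $X_J$.

**Lemma 2.2.** *Let $I\subset W$ be a balanced ideal and let $P_\theta$ be the stabilizer of $X_I$. Then $\theta\neq\varnothing$, $\iota(\theta)=\theta$, and $I$ is left invariant under $\langle\Delta\setminus\theta\rangle$. If $gX_I\cap g'X_I=\varnothing$, then $gP_\theta$ and $g'P_\theta$ are transverse.*

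*Proof.* We have $\theta\ne\varnothing$ because $\varnothing\ne X_I\ne\mathcal F$. Since $s_\alpha BwB\subset BwB\cup Bs_\alpha wB$, the condition $\alpha\notin\theta$ is equivalent to $s_\alpha I=I$. As $W\setminus I=w_0I$, this condition is $\iota$-invariant.

Next we show that $uI=I$ implies $u\in\langle\Delta\setminus\theta\rangle$. For a root $\beta$ put $f(\beta)=\sum_{w\in I}\operatorname{sign}(w^{-1}\beta)$. If $\beta>0$ and $w\in I$ contributes $-1$, then $s_\beta w<w$ lies in $I$ and contributes $+1$. So $f(\beta)\ge0$, with equality only if $s_\beta I=I$. If $uI=I$ and $u\ne1$, choose $\alpha\in\Delta$ with $u^{-1}\alpha<0$. Then $f(\alpha)=f(u^{-1}\alpha)\le0$, so $s_\alpha I=I$. We conclude by induction on the length, replacing $u$ with $s_\alpha u$.

For the last claim we may assume that $g=1$ and $g'=v\in W$. Then $I\cap vI=\varnothing$, so $vI=w_0I$ by counting. Hence $w_0v\in\langle\Delta\setminus\theta\rangle$, which means transversality. ∎

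Let $\theta(\rho)$ be the set of all $\alpha\in\Delta$ for which there are $C,c>0$ with $\alpha(\mu(\rho(\gamma)))\ge C|\gamma|-c$ for all $\gamma$. The representation is *$\theta$-Anosov* if $\varnothing\ne\theta=\iota(\theta)\subset\theta(\rho)$.

A sequence $g_n=k_n\exp(\mu(g_n))k_n'$ is *$\theta$-divergent* if $\alpha(\mu(g_n))\to\infty$ for all $\alpha\in\theta$. Its *attracting limit* is $\lim k_nP_\theta$, if this exists. Along a subsequence, $g_n$ converges to this point on an open dense subset of $\mathcal F_\theta$.

We abbreviate $\rho(\gamma)f$ by $\gamma f$, and use two results of Kapovich, Leeb and Porti.

**(A)** [KLP17] *$\rho$ is $\theta$-Anosov if and only if there is a continuous equivariant map $\xi\colon\partial_\infty\Gamma\to\mathcal F_\theta$, sending distinct points to transverse flags, such that $(\rho(\gamma_n))$ is $\theta$-divergent with attracting limit $\xi(x)$ whenever $\gamma_n\to x$.*

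**(B)** [KLP18] *If $\rho$ is $\theta$-Anosov and $I\subset W_{\theta,\eta}$ is balanced, then $\Omega_{\rho,I}$ is a (possibly empty) cocompact domain of discontinuity. The sets $\operatorname{Th}_I(\xi(x))$ are pairwise disjoint. If $\gamma_n\to x$ and $(q_n)$ stays in a compact subset of $\Omega_{\rho,I}$, then $\gamma_nq_n$ accumulates only in $\operatorname{Th}_I(\xi(x))$.*

Finally, recall the convergence property of hyperbolic groups. If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, then $\gamma_n\to x$ uniformly on compact subsets of $(\Gamma\cup\partial_\infty\Gamma)\setminus\{y\}$. For non-elementary $\Gamma$ every pair $(x,y)$ occurs in this way, and the action on $\partial_\infty\Gamma$ is minimal.

## 3 Domains of discontinuity

This section proves Theorems 1.3 and 1.4 and the third case of Theorem 1.2. Up to Corollary 3.5 we allow $\Gamma$ to be any infinite hyperbolic group.

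### 3.1 Divergent sequences

Every unbounded sequence in $G$ has a subsequence in *normal form* of some type $\varnothing\ne\sigma\subset\Delta$. By this we mean
$$g_n=k_na_nh_n,\qquad k_n\to k\in K,\quad h_n\to h\in G,\quad a_n\in\exp\mathfrak a_\sigma,$$
where $\alpha(\log a_n)\to\infty$ for all $\alpha\in\sigma$. To obtain it, move the bounded part of $\mu(g_n)$ into $h_n$. For $\iota$-invariant $\theta\subset\sigma$, the attracting limits of $(g_n)$ and $(g_n^{-1})$ are $kP_\theta$ and $h^{-1}w_0P_\theta$.

Write $L,U,U^-$ for $L_\sigma,U_\sigma,U_\sigma^-$. Let $\operatorname{Fix}\subset\mathcal F_\eta$ be the union of the compact orbits $LwP_\eta$ with $w\in W$. It is fixed pointwise by $a_n$. By the Bruhat decomposition, $\mathcal F_\eta=U\cdot\operatorname{Fix}=U^-\cdot\operatorname{Fix}$.

We write $q\rightsquigarrow p$ if, along a subsequence, there are $q_n\to q$ with $g_nq_n\to p$. This relation is closed. The next lemma is contained in the destination formula of [CLSS], which refines results of [KLP18] and [St, §3.1]. We include its short proof.

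**Lemma 3.1.** *Let $f\in\operatorname{Fix}$.*

1. *$q\rightsquigarrow p$ for all $q\in h^{-1}U^-f$ and $p\in kUf$.*
2. *Let $q\rightsquigarrow p$. If $q\in h^{-1}U^-f$, then $p\in k\overline{Uf}$. If $p\in kUf$, then $q\in h^{-1}\overline{U^-f}$.*

*Proof.* (1) Let $q=h^{-1}u^-f$ and $p=kuf$. The points $q_n=h_n^{-1}(a_n^{-1}ua_n)u^-f$ converge to $q$, and $g_nq_n=k_nu(a_nu^-a_n^{-1})f\to p$.

(2) Let $q_n\to q=h^{-1}u^-f$. Since $U^-LU$ is open in $G$, we can write $h_nq_n=u^-u_n^-l_nu_nf$, where $u_n^-\in U^-$, $l_n\in L$ and $u_n\in U$ tend to $1$. Then
$$a_nh_nq_n=(a_nu^-u_n^-a_n^{-1})\,l_n\,(a_nu_na_n^{-1})f .$$
The first two factors tend to $1$, so $k^{-1}p\in\overline{Uf}$. The other claim is symmetric. ∎

### 3.2 Limit sets

Let $\Omega\subset\mathcal F_\eta$ be a non-empty cocompact domain of discontinuity, and $C\subset\Omega$ a compact set with $\Gamma C=\Omega$.

**Definition 3.2.** For $x\in\partial_\infty\Gamma$, let $T(x)$ be the set of limits of sequences $\gamma_nq_n$ with $\gamma_n\to x$ and $(q_n)$ in a compact subset of $\Omega$. We call $\Omega$ *tame* if there is a continuous equivariant map $b\colon\mathcal F_\eta\setminus\Omega\to\partial_\infty\Gamma$ with $b=x$ on $T(x)$ for all $x$.

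One can always take $q_n\in C$. So the set $\{(x,p)\mid p\in T(x)\}$ is compact and invariant, and $\partial\Omega=\bigcup_xT(x)$. The sets $T(x)$ do not change if $\Gamma$ is replaced by a subgroup of finite index. The lift of $\Omega$ to $\mathcal F$ is again a cocompact domain, and its sets $T(x)$ are the lifts of those of $\Omega$.

**Lemma 3.3.** *Suppose that the $T(x)$ are pairwise disjoint, and that the boundary of each component of $\mathcal F_\eta\setminus\overline\Omega$ lies in a single $T(x)$. Then $\Omega$ is tame, and $b$ can be chosen constant on these components.*

*Proof.* Put $b=x$ on $T(x)$ and on all components whose boundary lies in $T(x)$. On $\partial\Omega$ this map has a compact graph, so it is continuous there. Let $p_n\to p\in\partial\Omega$ with $p_n$ in a component $O_n$. A shortest path from $p_n$ to $p$ meets $\partial O_n$ in a point $p_n'$. Then $p_n'\to p$, so $b(p_n)=b(p_n')\to b(p)$. ∎

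### 3.3 Tame domains

Let $\Omega\subset\mathcal F$ be tame and put $A(x)=b^{-1}(x)$. The next lemma shows that these fibers are unions of Schubert varieties. The underlying principle is familiar from the study of attractors in flag bundles [SS]: an attractor cannot split a connected set of neutral directions.

**Lemma 3.4.** *Let $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, with $(\rho(\gamma_n))$ in normal form of type $\sigma$. Assume that for every $p\in A(x)$ there is $q\notin A(y)$ with $q\rightsquigarrow p$. Then $A(x)=kX_J$ for an ideal $J\subset W$ such that $X_J$ is $P_\sigma$-invariant. Moreover, $A(y)\supset h^{-1}X^w$ for all $w\notin J$.*

*Proof.* We first show that
$$q\rightsquigarrow p\quad\Longrightarrow\quad q\in A(y)\ \text{ or }\ p\in A(x).\tag{1}$$
Extend $b$ to a map $\mathcal F\to\Gamma\cup\partial_\infty\Gamma$ by choosing, for $q\in\Omega$, an element $b(q)\in\Gamma$ with $q\in b(q)C$. This map is locally bounded on $\Omega$ and equivariant up to a bounded error. By tameness it is continuous at all points outside $\Omega$. If $q_n\to q\notin A(y)$, then $b(q_n)$ does not accumulate at $y$, so $b(\gamma_nq_n)\to x$. This gives (1).

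Consider the closed sets
$$Y^+=\{f\in\operatorname{Fix}\mid kUf\subset A(x)\},\qquad Y^-=\{f\in\operatorname{Fix}\mid h^{-1}U^-f\subset A(y)\}.$$
They cover $\operatorname{Fix}$, by (1) and Lemma 3.1(1).

Suppose that $kUf$ contains a point $p\in A(x)$. By assumption and Lemma 3.1(2), the closure of $h^{-1}U^-f$ is not contained in the closed set $A(y)$. So $f\notin Y^-$, and hence $f\in Y^+$. It follows that $A(x)=kUY^+$ and that $Y^+\cap Y^-=\varnothing$.

Thus $Y^\pm$ are open and closed in $\operatorname{Fix}$, and therefore invariant under the identity component $L^0$. So $k^{-1}A(x)$ is closed and invariant under $L^0U\supset N$. It is therefore of the form $X_J$. Being also $M$-invariant, it is $P_\sigma$-invariant. If $w\notin J$, then $wB\in Y^-$. Since $N^-\subset U^-L^0$, we get $h^{-1}X^w\subset A(y)$. ∎

**Corollary 3.5.** *Every $A(x)$ is a translate of $X_J$ for an ideal $J\ne W$. In particular, a domain $\Omega\subset\mathcal F$ as in Lemma 3.3 is dense.*

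*Proof.* Let $(\gamma_n)$ run along a geodesic ray to $x$. Along a subsequence, $\gamma_n^{-1}\to y$ and $\gamma_n^{-1}x\to y'\ne y$. For $p\in A(x)$, the points $\gamma_n^{-1}p$ accumulate in $A(y')$. So Lemma 3.4 applies. We have $J\neq W$ because $\Omega\ne\varnothing$. Hence $A(x)$ has no interior, and it cannot contain a component of $\mathcal F\setminus\overline\Omega$. ∎

*Proof of Theorem 1.3.* If $\Omega=\Omega_{\rho,I}$, put $b=x$ on $\operatorname{Th}_I(\xi(x))$. By (B) this map is well defined, has a compact graph and has the required property.

For the converse we lift $\Omega$ and $b$ to $\mathcal F$. Write $A(x)=k_xX_{J(x)}$ with $k_x\in K$. By Lemma 2.1, $w\in J(x)$ if and only if $A(x)$ meets every translate of $X^w$. This condition on $x$ is closed and $\Gamma$-invariant. By minimality, $J(x)=I$ does not depend on $x$.

The ideal $I$ is fat. Indeed, if $w\notin I$, then some $A(y)$ contains a translate of $X_{w_0w}$ by Lemma 3.4, so $w_0w\in I$ by Lemma 2.1. It is also slim. If $w,w_0w\in I$, then any two translates of $X_I$ would meet by Lemma 2.1, but the $A(x)$ are disjoint.

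Let $P_\theta$ be the stabilizer of $X_I$ and put $\xi(x)=k_xP_\theta$. This map is equivariant, and it sends distinct points to transverse flags by Lemma 2.2.

It is also continuous. If $x_n\to x$ and $k_{x_n}\to k'$, then $k'X_I\subset k_xX_I$ by continuity of $b$. The group $K$ acts by isometries, and a compact metric space is not isometric to a proper subset of itself. So $k'X_I=k_xX_I$, that is, $k'P_\theta=\xi(x)$.

Now let $\gamma_n\to x$ be arbitrary. Pass to a subsequence in normal form of type $\sigma$ with $\gamma_n^{-1}\to y$, and choose $z\ne y$. Then $\gamma_nA(z)=A(\gamma_nz)$ converges to $A(x)$ in the Hausdorff topology, so Lemma 3.4 applies. It gives $A(x)=kX_I$ and $P_\sigma\subset P_\theta$. Thus $\theta\subset\sigma$, and the attracting limit is $kP_\theta=\xi(x)$.

By (A), $\rho$ is $\theta$-Anosov with limit map $\xi$, and $A(x)=\operatorname{Th}_I(\xi(x))$. Finally, the $A(x)$ are lifted from $\mathcal F_\eta$, so $I$ descends to $W_{\theta,\eta}$. ∎

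### 3.4 Dimensions

Let $\theta=\iota(\theta)$ be non-empty. The $U_\theta$-orbits in $C_w\subset\mathcal F_\eta$ are $L_\theta$-translates of each other. Their common dimension $d(w)$ equals the codimension of $P_\theta^-wP_\eta$ in $\mathcal F_\eta$.

**Definition 3.6.** We call $w\in W_{\theta,\eta}$ *small* if $C_w$ lies in the closure of one, and hence of every, $U_\theta$-orbit in $C_{w_0w}$. We put
$$\operatorname{mbic}_{\theta,\eta}(G)=\min\{d(w)\mid w\in W_{\theta,\eta}\text{ is not small}\}.$$

For $\theta=\Delta$, small means $w\le w_0w$. If a coset $w\in W_{\Delta,\eta}$ is not small, its shortest representative $u$ satisfies $u\not\le w_0u$ and $\dim X_u=d(w)$. So $\operatorname{mbic}_{\Delta,\eta}(G)\ge\operatorname{mbic}(G)$.

The following dimension count is as in [St, §3.5].

**Lemma 3.7.** *In each case of Theorem 1.2, the domains $\Omega_{\rho,I}$ are dense, and different balanced ideals give different domains.*

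*Proof.* In the first two cases put $\theta=\Delta$. Then $\dim\partial_\infty\Gamma<\operatorname{mbic}_{\theta,\eta}(G)$ in all three cases.

Regard $I$ as an ideal in $W_{\Delta,\eta}$. Let $v\in I$, so that $u=w_0v\notin I$. The class $w$ of $u$ in $W_{\theta,\eta}$ is not small. Otherwise $uP_\eta\in\overline{U_\theta vP_\eta}\subset\overline{NvP_\eta}$, which would give $u\le v$. Therefore
$$\operatorname{codim}NvP_\eta=\dim NuP_\eta\ge d(w)\ge\operatorname{mbic}_{\theta,\eta}(G).$$
By (B), the complement of $\Omega_{\rho,I}$ is a fiber bundle over $\partial_\infty\Gamma$ with fiber $\bigcup_{v\in I}NvP_\eta$. Its covering dimension is thus less than $\dim\mathcal F_\eta$, and $\Omega_{\rho,I}$ is dense.

Hence the $T(x)$ cover the complement. By (B) they equal the sets $\operatorname{Th}_I(\xi(x))$, so the domain determines $I$. ∎

By Theorem 1.3 and Lemmas 3.3 and 3.7, Theorem 1.2 reduces to the following claim for every non-empty cocompact domain $\Omega$:
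$$\text{every point outside }\Omega\text{ lies in exactly one }T(x).\tag{$*$}$$
This claim holds for $\Omega$ if and only if it holds for the lift of $\Omega$ to $\mathcal F$.

### 3.5 Anosov representations

In this subsection $\rho$ is $\theta$-Anosov and $\Omega\subset\mathcal F_\eta$ is a non-empty cocompact domain. Let $U(x)$ be the unipotent radical of the stabilizer of $\xi(x)$.

**Lemma 3.8.**

1. *If $\gamma_n\to x$ and $u\in U(x)$, then along a subsequence there are $u_n\to u$ with $\rho(\gamma_n)^{-1}u_n\rho(\gamma_n)\to1$. The set $T(x)$ is $U(x)$-invariant.*
2. *If $\Omega$ meets $C_w(\xi(y))$ for some $y$, then $T(x)$ meets $C_{w_0w}(\xi(x))$ for every $x$.*
3. *If $w$ is small, then $\Omega$ is disjoint from all $C_w(\xi(x))$.*

*Proof.* (1) Pass to a normal form. Its type contains $\theta$, and $kP_\theta=\xi(x)$. Write $u=ku'k^{-1}$ with $u'\in U_\theta$ and put $u_n=k_nu'k_n^{-1}$. Then $\varepsilon_n=\rho(\gamma_n)^{-1}u_n\rho(\gamma_n)\to1$. If $p=\lim\gamma_nq_n$ with $q_n\in C$, then $up=\lim\gamma_n\varepsilon_nq_n\in T(x)$.

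(2) Choose $\gamma_n\to x$ with $\gamma_n^{-1}\to y$, in normal form of type $\sigma\supset\theta$. Let $q\in\Omega\cap C_w(\xi(y))$ and write $q\in h^{-1}U_\sigma^-f$ with $f\in\operatorname{Fix}$. Since $\xi(y)=h^{-1}w_0P_\theta$, we have $hq\in P_\theta^-w_0wP_\eta$. Hence $f\in L_\theta w_0wP_\eta$. By Lemma 3.1(1), $kf\in T(x)\cap C_{w_0w}(\xi(x))$.

(3) If $\Omega$ met $C_w(\xi(x))$, then (1) and (2) would give $C_w(\xi(x))\subset T(x)$. But $T(x)$ is disjoint from $\Omega$. ∎

*Proof of Theorem 1.4.* We may assume $\Omega\subset\mathcal F$. Every normal form now has type exactly $\theta$.

Let $p=\lim\gamma_nq_n\in T(x)$ with $q_n\to q\in\Omega$, and let $s=ul\in U_\theta L_\theta$ be close to $1$. Then
$$k_nsk_n^{-1}\gamma_nq_n=\gamma_n\,h_n^{-1}(a_n^{-1}sa_n)h_nq_n,\qquad h_n^{-1}(a_n^{-1}sa_n)h_nq_n\to h^{-1}lhq\in\Omega .$$
So $ksk^{-1}p\in T(x)$. Thus $T(x)$ meets each connected set $C_w(\xi(x))$ in an open and closed subset. It is therefore a union of such sets.

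Let $I_\Omega$ be the ideal of all $w$ such that $\Omega$ misses $C_w(\xi(x))$ for every $x$. By Lemma 3.8(2) and the previous paragraph, $I_\Omega$ is fat. From here we argue as in [St].

Let $I\subset I_\Omega$ be a minimal fat ideal. If $I\cap w_0I$ were non-empty, a maximal element of it would be maximal in $I$. We could remove this element, because $w_0$ has no fixed point in $W_{\theta,\Delta}$. So $I$ is balanced, and $\Omega\subset\Omega_{\rho,I}$. The open subset $\Gamma\backslash\Omega$ of the Hausdorff space $\Gamma\backslash\Omega_{\rho,I}$ is compact. Hence it is also closed. ∎

The third case of Theorem 1.2 uses the fixed point index [Do]. If $(*)$ fails at a point $p$, we deform a constant map with value in $\Omega$ to the constant map $p$ without letting the fixed point escape.

**Proposition 3.9.** *If $m=\dim\partial_\infty\Gamma\le\operatorname{mbic}_{\theta,\eta}(G)-2$, then $(*)$ holds.*

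*Proof.* Suppose that $p\notin\Omega$ lies in no $T(x)$, or in two of them. Fix $q_0\in\Omega$.

*Step 1: sets that avoid $\Omega$.* Let $Y$ be the closure of the union of all $C_w$ with $d(w)\le m+1$. These $w$ are small. By Lemma 3.8(3),
$$gY\cap\Omega=\varnothing\quad\text{whenever }gP_\theta\in\xi(\partial_\infty\Gamma).\tag{2}$$
Next let $p_*\in\{q_0,p\}$, and suppose that $\gamma_n^{-1}\to y$ and $\gamma_n^{-1}p_*\to p'$. We claim that
$$\overline{U(y)p'}\cap\Omega=\varnothing.\tag{3}$$
If $p_*=q_0$, then $p'\in T(y)$. If $p_*$ lies in $T(x)\cap T(x')$ with $x\ne x'$, then along a subsequence one of $\gamma_n^{-1}x$ and $\gamma_n^{-1}x'$ tends to $y$. So again $p'\in T(y)$. In both cases (3) follows from Lemma 3.8(1).

The remaining case is $p_*\notin\overline\Omega$. For $u\in U(y)$, Lemma 3.8(1) gives $up'=\lim\gamma_n^{-1}\varepsilon_np_*$ with $\varepsilon_n\to1$. This is a limit of points outside $\Omega$, which proves (3).

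*Step 2: a complex of dimension $m+1$.* The asymptotic dimension of $\Gamma$ is $m+1$ [BuL]. So for every $r$ there is a cover of $\Gamma$ by uniformly bounded sets $V$ such that each $r$-ball meets at most $m+2$ of them.

Let $C_0$ be open and relatively compact in $\Omega$, with $\Gamma C_0=\Omega$. For large $r$, the sets $VC_0$ cover $\Omega$ with multiplicity at most $m+2$. Their nerve $\mathcal N$ is locally finite and has dimension at most $m+1$. A partition of unity gives a proper map $\nu\colon\Omega\to\mathcal N$.

Choose $\gamma_V\in V$ for every $V$. For $\zeta\in\mathcal N$ put $\gamma_\zeta=\gamma_V$, where $V$ is a vertex of the open simplex containing $\zeta$. Then $\gamma_\zeta\to\infty$ as $\zeta\to\infty$. After enlarging $C$, we have $\nu^{-1}(\zeta)\subset\gamma_\zeta C$ for all $\zeta$.

*Step 3: flows.* Extend $V\mapsto\rho(\gamma_V)K$ by barycenters to a continuous map $\zeta\mapsto s_\zeta K\in G/K$, with $s_\zeta\in\exp\mathfrak p$. Then $\rho(\gamma_\zeta)^{-1}s_\zeta$ stays in a compact subset of $G$. Write $s_\zeta^{-1}=k_\zeta\exp(\mu_\zeta)k_\zeta^{-1}$ with $k_\zeta\in K$ and $\mu_\zeta=\mu(s_\zeta^{-1})$. Outside a compact subset of $\mathcal N$, the coset $k_\zeta(K\cap L_\theta)$ is well defined and continuous in $\zeta$.

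Fix $H\in\mathfrak a_\theta$ with $\alpha(H)>0$ for $\alpha\in\theta$, and put
$$\varphi_\zeta^t=k_\zeta e^{tH}k_\zeta^{-1},\qquad g_\zeta=\rho(\gamma_\zeta)^{-1}s_\zeta k_\zeta .$$
The $g_\zeta$ are bounded, and $\rho(\gamma_\zeta)^{-1}=g_\zeta\exp(\mu_\zeta)k_\zeta^{-1}$. Hence
$$\rho(\gamma_\zeta)^{-1}\varphi_\zeta^t\rho(\gamma_\zeta)=g_\zeta e^{tH}g_\zeta^{-1},\qquad\gamma_\zeta^{-1}k_\zeta Y=g_\zeta Y.$$
If $\gamma_{\zeta_n}^{-1}\to y$ and $g_{\zeta_n}\to g$, then $gP_\theta=\xi(y)$ by (A).

We claim that there are $\varepsilon>0$ and a compact set $\mathcal N_0\subset\mathcal N$ such that for all $\zeta\notin\mathcal N_0$:

- (a) $k_\zeta Y\cap\gamma_\zeta C=\varnothing$;
- (b) $\varphi_\zeta^tf\notin\gamma_\zeta C$ for all $t\ge0$, whenever $\gamma_\zeta^{-1}f$ is $\varepsilon$-close to $\gamma_\zeta^{-1}q_0$ or to $\gamma_\zeta^{-1}p$.

Part (a) follows from (2) and compactness. If (b) fails, we find sequences $\zeta_n\to\infty$, $t_n\ge0$ and $f_n\to p'$, with $g$, $y$ and $p'$ as above, such that
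$$g_{\zeta_n}e^{t_nH}g_{\zeta_n}^{-1}f_n\to q\in C.$$
Every $U_\theta$-orbit contains a fixed point of $\exp\mathfrak a_\theta$, so it is invariant under $e^{tH}$. If $(t_n)$ is bounded, this gives $q\in U(y)p'$. If $t_n\to\infty$, put $f=\lim_{t\to\infty}e^{tH}g^{-1}p'$, which lies in $\overline{U_\theta g^{-1}p'}$. Lemma 3.1(2) gives $q\in g\overline{U_\theta f}\subset\overline{U(y)p'}$. Both conclusions contradict (3).

*Step 4: a family of paths.* Choose a finite subcomplex $R\subset\mathcal N$ whose interior contains $\mathcal N_0$ and $\nu(q_0)$. Its frontier $Z$ is a subcomplex of dimension at most $m$. Fix a path $c\colon[0,1]\to\mathcal F_\eta$ from $q_0$ to $p$.

Let $D$ be the union of the orbits $P_\theta^-wP_\eta$ with $d(w)\ge m+2$. It is a closed union of finitely many submanifolds of codimension at least $m+2$. Since $\dim(Z\times[0,1])\le m+1$, general position gives a map $c'\colon Z\times[0,1]\to\mathcal F_\eta$, arbitrarily close to $(\zeta,s)\mapsto c(s)$, with $c'(\zeta,s)\notin k_\zeta D$.

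By Lemma 3.1(2), $e^{tH}$ moves any compact set disjoint from $D$ uniformly towards $Y$. So by (a) and compactness there is $\tau$ with $\varphi_\zeta^\tau c'(\zeta,s)\notin\nu^{-1}(\zeta)$ for all $\zeta\in Z$ and $s\in[0,1]$.

For $\zeta\in Z$ let $c_\zeta$ be the following path from $q_0$ to $p$. It goes from $q_0$ to $c'(\zeta,0)$ by a short geodesic, follows the flow $\varphi_\zeta$ for time $\tau$, and runs through $\varphi_\zeta^\tau c'(\zeta,\cdot)$. It then flows back to $c'(\zeta,1)$ and goes to $p$ by a short geodesic. If $c'$ is close enough to $c$, then $c_\zeta$ avoids $\nu^{-1}(\zeta)$, by (b) and the choice of $\tau$.

The family $(c_\zeta)$ is homotopic to the constant family $c$, relative to the endpoints. It therefore extends to a continuous family of paths from $q_0$ to $p$ indexed by $\zeta\in R$.

*Step 5: the index.* The open set $O=\nu^{-1}(\operatorname{int}R)$ is relatively compact in $\Omega$, and $\partial O\subset\nu^{-1}(Z)$. So the maps $\overline O\to\mathcal F_\eta$, $q\mapsto c_{\nu(q)}(s)$, have no fixed points on $\partial O$. Their fixed point index is thus independent of $s$. For $s=0$ we have the constant map $q_0\in O$, of index $1$. For $s=1$ we have the constant map $p\notin O$, of index $0$. This is a contradiction. ∎

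### 3.6 Domains that do not come from an ideal

The holonomy of a complete hyperbolic surface of finite type with a cusp and a funnel acts cocompactly on the complement of its limit set in $\mathbb{RP}^1$. It is not Anosov. As $\operatorname{mbic}(\mathrm{PSL}(2,\mathbb R))=1$, the bound in Theorem 1.2(1) is optimal.

Now let $\Gamma$ be a closed surface group, and let $\rho_2\colon\Gamma\to\mathrm{PSL}(2,\mathbb C)$ lie on the boundary of a Bers slice [Be]. This representation is discrete and faithful but not quasi-Fuchsian, so it is not Anosov. It contains loxodromic elements and acts properly and cocompactly on an open disk $\Omega_2\subset\mathbb{CP}^1$. As $\operatorname{mbic}(\mathrm{PSL}(2,\mathbb C))=2$, the bound in Theorem 1.2(2) is optimal as well.

**Proposition 3.10.** *Statement (S1) fails for some Anosov representation.*

*Proof.* Let $\rho_1$ be Fuchsian and consider
$$\rho=(\rho_1,\rho_2)\colon\Gamma\to\mathrm{PSL}(2,\mathbb R)\times\mathrm{PSL}(2,\mathbb C).$$
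Then $\theta(\rho)$ consists of the root of the first factor, and $W_{\theta(\rho),\Delta}$ has a single balanced ideal $I$. We have $\operatorname{Th}_I(\xi(x))=\{\xi(x)\}\times\mathbb{CP}^1$, so $\Omega_{\rho,I}$ is empty. However, $\mathbb{RP}^1\times\Omega_2$ is a non-empty cocompact domain of discontinuity. ∎

## 4 Free groups and surface groups

In this section $\Omega\subset\mathcal F$ is a non-empty cocompact domain and $\rho$ is not assumed to be Anosov. We cut $\Omega$ along walls and show that these walls separate $\mathcal F$. We use that a continuous map from a manifold to $\mathbb R/\mathbb Z$ lifts to $\mathbb R$ exactly if its class in $H^1(\,\cdot\,;\mathbb Z)$ vanishes.

### 4.1 Free groups

**Lemma 4.1.** *Let $\operatorname{mbic}(G)\ge2$ and let $\Gamma$ be infinite. If $\alpha\in\Delta$ and $\dim X_{s_\alpha}=1$, then some translate of the circle $X_{s_\alpha}$ is disjoint from $\Omega$.*

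*Proof.* Suppose that $\Omega$ meets every translate. Take a divergent sequence in $\rho(\Gamma)$ in normal form. If $q\in\Omega$ and $q\rightsquigarrow p$, then $p\in\partial\Omega$.

We first note that $\Omega$ misses $h^{-1}Lw_0B$. Otherwise $h^{-1}lw_0B\in\Omega$ for all $l$ in a non-empty open subset of $L$. By Lemma 3.1(1), the points $kulw_0B$ with $u\in U$ would then lie in $\partial\Omega$. They form an open set, since $ULU^-$ is open in $G$ and $U^-$ fixes $w_0B$. But $\partial\Omega$ has no interior.

The circle $w_0X_{s_\alpha}$ consists of $w_0B$ and the orbit of $w_0s_\alpha B$ under the root group of $-\iota(\alpha)$. This group is not contained in $L$, for then the circle would lie in $Lw_0B$. So it is contained in $U^-$.

For each $l\in L$ the circle $h^{-1}lw_0X_{s_\alpha}$ meets $\Omega$, necessarily in a point of $h^{-1}U^-lw_0s_\alpha B$. By Lemma 3.1(1), $\Omega$ misses $kULw_0s_\alpha B$. The closure of this set contains $kX_{w_0s_\alpha}$. Since $\operatorname{mbic}(G)\ge2$, we have $s_\alpha\le w_0s_\alpha$. So $\Omega$ misses $kX_{s_\alpha}$, a contradiction. ∎

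**Proposition 4.2.** *Let $\operatorname{mbic}(G)\ge2$, let $\Gamma$ be free of finite rank at least $1$, and let $\Omega$ be connected. Then $(*)$ holds.*

*Proof.* The action on $\Omega$ is free, so there is a continuous equivariant map $\pi$ from $\Omega$ to the Cayley tree. It is proper by cocompactness. For an edge $e$ let $\beta_e$ be the function on the tree that is $0$ on one side of $e$, is $1$ on the other side, and is linear on $e$.

Define $\psi_e\colon\mathcal F\to\mathbb R/\mathbb Z$ as $\beta_e\circ\pi$ on $\Omega$ and as $0$ elsewhere. It is continuous, because it vanishes outside the compact set $\pi^{-1}(e)$.

The Bruhat cells form a CW structure on $\mathcal F$ [RS]. So $H_1(\mathcal F;\mathbb Z)$ is generated by the one-dimensional $X_{s_\alpha}$, and also by any translates of them. By Lemma 4.1 the class of $\psi_e$ vanishes, and $\psi_e$ lifts to $\Psi_e\colon\mathcal F\to\mathbb R$. As $\Omega$ is connected, we may assume that $\Psi_e=\beta_e\circ\pi$ on $\Omega$.

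On $\mathcal F\setminus\Omega$ the function $\Psi_e$ has integer values, so it is locally constant there. On $T(x)$ it is $0$ or $1$, according to the side of $e$ on which $x$ lies. Any two ends of the tree are separated by an edge. Hence no connected subset of $\mathcal F\setminus\Omega$ meets $T(x)$ and $T(y)$ for $x\ne y$. So Lemma 3.3 applies, and $\Omega$ is dense by Corollary 3.5. ∎

### 4.2 Surface groups

For this subsection we assume $\operatorname{mbic}(G)\ge3$.

**Lemma 4.3.** *If $\dim X_u\le2$ and $\dim X_v\le2$, then $v\le w_0u$.*

*Proof.* We may assume that $W$ is irreducible. Let $\mathsf h$ be its Coxeter number, and let $j\le2$ be the larger of the lengths of $u$ and $v$. We may assume $j\ge1$.

We claim that $\mathsf h\ge2j+1$. If $j=1$ and $\mathsf h=2$, then $W$ has type $A_1$ and $\operatorname{mbic}(G)\le2$. If $j=2$ and $\mathsf h\le4$, then $W$ has type $A_2$, $A_3$ or $B_2$, and $\dim X_s=1$ for two different simple reflections $s$. In these types this forces $\dim X_s=1$ for all of them. But $s_2s_1\not\le w_0s_2s_1$ in all three types, so again $\operatorname{mbic}(G)\le2$. This proves the claim.

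Split the simple reflections into two commuting families, with products $c_+$ and $c_-$. Both alternating products of $c_+$ and $c_-$ with $\mathsf h$ factors are reduced expressions for $w_0$ [Bo, V, §6, Ex. 2]. An element of length at most $j$ lies below one of the two alternating products with $j$ factors, and below both of those with $j+1$ factors.

So we can write $w_0=w'w''$, where $w''$ has $j$ factors and $u\le(w'')^{-1}$, and where $w'$ has $\mathsf h-j\ge j+1$ factors. Then $w_0u\ge w_0(w'')^{-1}=w'\ge v$. ∎

Let $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ be a torsion-free cocompact lattice, and assume that $\Omega$ is connected. Choose a continuous equivariant map $\pi\colon\Omega\to\mathbb H^2$. It is proper.

For $z\in\partial_\infty\Gamma$ let $T^c(z)\subset T(z)$ be the set of limits of sequences $q_n\in\Omega$ such that $\pi(q_n)\to z$ within bounded distance of a geodesic ray. Fix $\gamma\in\Gamma$ with $\rho(\gamma)$ loxodromic, and let $\gamma^\pm\in\partial_\infty\Gamma$ be its fixed points.

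**Lemma 4.4.** *The sets $T^c(\gamma^+)$ and $T^c(\gamma^-)$ are disjoint finite unions of translates of Schubert varieties. At least one of them has codimension at least $3$.*

*Proof.* After conjugation, $\rho(\gamma)=m\exp H$ with $m\in M$ and $H$ in the open Weyl chamber. Convergent subsequences of $(m^n)$ put the powers of $\rho(\gamma)$ in normal form of type $\Delta$, with $k\in M$ and $h=1$. Lemma 3.1 gives
$$T^c(\gamma^+)=\bigcup_{N^-vB\,\cap\,\Omega\ne\varnothing}X_v,\qquad T^c(\gamma^-)=\bigcup_{NwB\,\cap\,\Omega\ne\varnothing}X^w .$$
Let $X_v$ and $X^w$ occur in these unions. If $w\le v$, then $NwB\subset X_v\subset\partial\Omega$, which is impossible because $NwB$ meets $\Omega$. So $w\not\le v$. By Lemma 2.1 the two varieties are disjoint. By Lemma 4.3, applied to $w$ and $w_0v$, they cannot both have codimension at most $2$. ∎

Let $\Gamma'=[\Gamma,\Gamma]$. It is a non-trivial normal subgroup. So its orbits in the circle $\partial_\infty\Gamma$ are dense, and the fixed point pairs of its elements are dense in $(\partial_\infty\Gamma)^2$.

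**Lemma 4.5.** *Let $z_0\in\{\gamma^+,\gamma^-\}$ be such that $T^c(z_0)$ has codimension at least $3$. Suppose that $z,z'\in\Gamma'z_0$ separate $x$ from $y$ in $\partial_\infty\Gamma$. Then no connected subset of $\mathcal F\setminus(\Omega\cup T^c(z)\cup T^c(z'))$ meets both $T(x)$ and $T(y)$.*

*Proof.* For distinct $z,z'\in\Gamma z_0$ let $s$ be the signed distance in $\mathbb H^2$ from the geodesic oriented from $z$ to $z'$. Put $\beta_{zz'}=\max(0,\min(1,s+\frac12))$. Define
$$\psi_{zz'}\colon\mathcal F\setminus(T^c(z)\cup T^c(z'))\to\mathbb R/\mathbb Z$$
as $\beta_{zz'}\circ\pi$ on $\Omega$ and as $0$ elsewhere. It is continuous by the definition of $T^c$. Removing a closed union of finitely many submanifolds of codimension at least $3$ does not change $H^1$. So $\psi_{zz'}$ defines a class $c(z,z')\in H^1(\mathcal F;\mathbb Z)$. We put $c(z,z)=0$.

Clearly $c(z',z)=-c(z,z')$. For three distinct points, $\beta_{zz'}+\beta_{z'z''}+\beta_{z''z}$ equals a fixed integer outside a bounded neighborhood of the three geodesics. Subtract this integer, compose with $\pi$ and extend by zero. This gives a real lift of $\psi_{zz'}+\psi_{z'z''}+\psi_{z''z}$ on the complement of the three sets $T^c$. Hence
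$$c(z,z')+c(z',z'')=c(z,z'').$$
Since $G$ is connected, we also have $c(\delta z,\delta z')=c(z,z')$ for all $\delta\in\Gamma$. So $\delta\mapsto c(z_0,\delta z_0)$ is a homomorphism to an abelian group. It vanishes on $\Gamma'$, and thus $c(z,z')=0$ for $z,z'\in\Gamma'z_0$.

For such a pair, $\psi_{zz'}$ has a real lift, which we may take to be $\beta_{zz'}\circ\pi$ on the connected set $\Omega$. Outside $\Omega$ the lift is locally constant. Where it is defined, it takes the value $0$ on one of $T(x)$ and $T(y)$, and $1$ on the other. ∎

**Proposition 4.6.** *Under the assumptions of this subsection, $(*)$ holds.*

*Proof.* We first show that both $T^c(\gamma^\pm)$ have codimension at least $3$. By Lemma 4.4 we may assume this for $\gamma^-$. Suppose that $T^c(\gamma^+)$ contains a translate of some $X_v$ of codimension at most $2$. Then $w_0v\le v$, so any two translates of $X_v$ meet by Lemma 2.1.

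Choose $\delta\in\Gamma'$ such that $\gamma^-$ and $\delta\gamma^-$ separate $\gamma^+$ from $\delta\gamma^+$. To find it, take a high power of an element of $\Gamma'$ with fixed points different from $\gamma^\pm$. It moves both $\gamma^\pm$ into a small arc. Their order in this arc can be prescribed by placing the repelling point on one side or the other of the axis of $\gamma$.

Let $p\in T^c(\gamma^+)\cap T^c(\delta\gamma^+)$. By Lemma 4.4, $p\notin T^c(\gamma^-)\cup T^c(\delta\gamma^-)$. This contradicts Lemma 4.5. So Lemma 4.5 applies to both $\gamma^+$ and $\gamma^-$.

Next suppose that $p\in T(x)\cap T(y)$ with $x\ne y$. By Lemma 4.5, one of the two open arcs between $x$ and $y$, say $a$, has the property that $p\in T^c(z)$ for all $z\in a\cap\Gamma'\gamma^+$.

Choose $\delta_1,\delta_2\in\Gamma'$ with $\delta_i\gamma^\pm\in a$ and $\delta_1\gamma^-\ne\delta_2\gamma^-$. Then $p\in T^c(\delta_i\gamma^+)$, so $p\notin T^c(\delta_i\gamma^-)$. But $\delta_1\gamma^-$ and $\delta_2\gamma^-$ separate two points $z$ of $a\cap\Gamma'\gamma^+$, and $p\in T(z)$ for both. This again contradicts Lemma 4.5. So the $T(x)$ are pairwise disjoint.

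Finally, let $O$ be a component of $\mathcal F\setminus\overline\Omega$. Suppose that $\partial O$ contains $p\in T(x)$ and $p'\in T(y)$ with $x\ne y$. Choose $z,z'\in\Gamma'\gamma^-$ separating $x$ from $y$. The connected set $O\cup\{p,p'\}$ misses $\Omega\cup T(z)\cup T(z')$, contradicting Lemma 4.5. So Lemma 3.3 applies, and $\Omega$ is dense by Corollary 3.5. ∎

*Proof of Theorem 1.2.* By Section 3.4 it suffices to prove $(*)$. In the third case this is Proposition 3.9.

In the first two cases we lift $\Omega$ to $\mathcal F$ and pass to a subgroup of finite index. We may then assume that $\Gamma$ is free, or is a closed orientable surface group.

Let $\Omega_0$ be a component of $\Omega$. Its stabilizer $\Gamma_0$ acts cocompactly on it, so $\Gamma_0$ is finitely generated. It is infinite, since $\Omega_0$ is not compact. Thus $\Gamma_0$ is either free or of finite index in the surface group $\Gamma$. In the second case $\rho(\Gamma_0)$ contains a loxodromic element.

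By Proposition 4.2 or 4.6, $(*)$ holds for the action of $\Gamma_0$ on $\Omega_0$. In particular $\Omega_0$ is dense. Therefore $\Omega_0=\Omega$ and $\Gamma_0=\Gamma$. ∎

## 5 Representations into SL(n,ℝ) or SL(n,ℂ)

*Proof of Corollary 1.5.* Let $\eta=\{\alpha_1\}$, so that $\mathcal F_\eta=\mathbb P(\mathbb K^n)$. By [St, §3.5],
$$\operatorname{mbic}(\mathrm{SL}(n,\mathbb K))=\lfloor (n+1)/2\rfloor\cdot\dim_{\mathbb R}\mathbb K .$$
So the first two cases satisfy the assumptions of Theorem 1.2.

In the third case let $\theta=\{\alpha_k,\alpha_{n-k}\}$, and let $V^k\subset V^{n-k}$ be the flag fixed by $P_\theta$. The closed orbit of $P_\theta$ is $\mathbb P(V^k)$. It is small, because the $U_\theta$-orbit of a line $\lambda\not\subset V^{n-k}$ has closure $\mathbb P(\lambda+V^{n-k})$. Every $U_\theta$-orbit outside $\mathbb P(V^k)$ has dimension at least $k\dim_{\mathbb R}\mathbb K$. Hence $\operatorname{mbic}_{\theta,\eta}(G)\ge k\dim_{\mathbb R}\mathbb K$, and Theorem 1.2 applies here too.

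The set $W_{\Delta,\eta}$ is a chain of $n$ elements, reversed by $w_0$. It contains no balanced ideal if $n$ is odd, and exactly one if $n$ is even. In the latter case the corresponding Schubert variety is $\mathbb P(V^{n/2})$. So this ideal descends to $W_{\theta(\rho),\eta}$ if and only if $\alpha_{n/2}\in\theta(\rho)$. The domain is then the complement of $\bigcup_x\mathbb P(\xi^{n/2}(x))$. ∎
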